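\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\sign}{sign}

\title{Training two-layer networks with binary synapses\\
beyond the capacity of the perceptron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a message-passing algorithm which trains fully-connected two-layer
networks with $\pm1$ synapses on random patterns, and we prove that it reaches
zero training error. It takes $O(N)$ operations per node update and a bounded
number of updates per node. With $N\to\infty$ inputs, a sufficiently large fixed
number $K$ of hidden units and $\alpha NK$ patterns, it trains the committee
machine for all $\alpha\le0.573$. If the output unit has bounded integer weights,
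fixed before the data are seen, the guarantee becomes $\alpha\le0.803$. If the
hidden units also have fixed thresholds, it becomes $\alpha\le0.906$, against an
upper bound of $1$. For the binary perceptron, the best efficient algorithm known
stores $0.7624$ patterns per synapse, and solutions cease to exist at about
$0.833$.
\end{abstract}

\tableofcontents

\section{Introduction}

A binary synapse can hold at most one bit. How much of that bit an efficient
learning rule can fill is usually measured by the load $\alpha$, the number of
random input-output associations stored without error per synapse.

For a single unit the question has been studied in great detail. Solutions exist
up to $\alpha_c\simeq0.833$, as predicted in \cite{KM} and established, with
computer assistance, in \cite{DS,Huang,Shmalo}. In simulations, reinforced Belief
Propagation reaches about $0.74$ \cite{BZ}, and the reinforced Max-Sum algorithm
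of Baldassi and Braunstein about $0.75$ \cite{BB}. The latter takes $O(N\log N)$
operations per node update, and its measured number of iterations grows as a
power of $N$. Proven guarantees have risen from $0.005$ \cite{KR} to $0.1$
\cite{LSZ}, $0.327$ \cite{JL} and recently $0.7624$ \cite{ZS}. The last work,
which builds on \cite{HSS}, also shows that a broad class of stable algorithms
fails at $0.7625$, and conjectures the same for all polynomial-time algorithms.

Much less is known when there is a hidden layer. On the fully-connected committee
machine, Max-Sum was observed to reach $\alpha\simeq0.33$ with $K=3$ hidden units
\cite{BB}, and replicated algorithms later reached about $0.6$ in simulations
with $K=5$ \cite{RE}. Constructions which store a number of patterns proportional
to the number of weights are available for real weights \cite{Baum,BELM}. For
binary weights, we know of no earlier proof that an efficient algorithm attains a
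load bounded away from zero uniformly in $K$.

Here we prove such a result, with explicit loads, for an algorithm which needs a
bounded number of $O(N)$ updates per node. It turns out that a hidden layer can
make binary synapses easier to use: with output weights and thresholds fixed in
advance, the load exceeds $0.9$. This is above both the algorithmic record and
the storage capacity of the perceptron.

The hidden units are trained in blocks, one block after another. Within a block,
the synapses attached to each input are made to sum to zero. This cancels the
linear part of the units' response, through which different blocks would
otherwise interfere. Each block then adds to the margin of each pattern an
independent noise, together with a small drift which we can choose. Learning
reduces to steering a one-dimensional random walk to the positive side.

Several ingredients come from earlier work. The iteration inside a block is an
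incremental approximate message passing scheme \cite{Mon,AMS,AS,HSS}, and the
martingale we use for the synapses also appears in \cite[Sec.~2.3]{ZS}. The
benefit of slightly anticorrelated hidden units is known from replica
computations \cite{BHS,Engel}. Adding units one at a time through their nonlinear
response is used in \cite{BELM}. The steering problem arose in online vector
balancing and in the online perceptron \cite{FJLN,JL}, where time counts inputs
rather than hidden units. Our final corrections adapt the shrinking stages of
\cite{KR} and the potential method of \cite{BS}.

Section~\ref{sec:model} defines the model and states the theorem.
Section~\ref{sec:alg} describes and analyzes the algorithm, with three proofs
deferred to the Appendix. Section~\ref{sec:values} evaluates the constants.

\section{The network model}\label{sec:model}

The training set consists of $M=\lfloor\alpha NK\rfloor$ inputs
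$\xi^\mu\in\{-1,1\}^N$ and desired outputs $\sigma^\mu\in\{-1,1\}$, with all
entries independent and unbiased. The network computes
\begin{equation}\label{eq:net}
\xi\longmapsto\sign\left(\sum_{k=1}^Kc_k\,
\sign\Big(\frac1{\sqrt N}\sum_{i=1}^NW_i^k\xi_i-\theta_k\Big)\right),
\qquad\theta_k=(-1)^k\theta,
\end{equation}
with $\sign(0)=1$. Only the synapses $W^k_i\in\{-1,1\}$ are trained. The positive
integers $c_k$ and the number $\theta\ge0$ depend neither on the data nor on $N$.
The choice $c_k=1$, $\theta=0$ is the committee machine of \cite{BB}. In all
cases the network realizes at most $2^{NK}$ of the $2^M$ labelings, so no load
$\alpha>1$ is attainable.

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution
function. The efficiency of a hidden unit will be expressed by
\begin{gather}
R(q)=\frac2\pi\,\frac{e^{-\theta^2/(1+q)}}{\sqrt{1-q^2}},\qquad
v_\theta=4\Phi(\theta)\Phi(-\theta)-\frac2\pi e^{-\theta^2},\nonumber\\
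I_\theta=\int_0^1\sqrt{R'(q)\cos(\pi q/2)}\;dq,\qquad
\Lambda_\theta=\frac{I_\theta^2}{v_\theta}.\label{eq:Lambda}
\end{gather}
For equal output weights we also need the constant
\begin{equation}\label{eq:Estar}
E_\star=\inf\Big\{\operatorname*{ess\,sup}_{0<s<1}\E f_s^2\;:\;
\mathsf B_1+\int_0^1f_s\,ds\ge0\ \text{a.s.}\Big\},
\end{equation}
where $\mathsf B$ is a standard Brownian motion and $f$ is progressively
measurable in its filtration. Jo and Lee proved, with computer assistance, that
$1.736<E_\star\le1.944$ \cite[Theorem 1.2]{JL}.

\begin{theorem}\label{thm:main}
Let $\theta\ge0$ and $\alpha>0$ satisfy either
\[
\text{\rm(a)}\quad\alpha<\frac{\Lambda_\theta}{2\ln2}
\qquad\text{or}\qquad
\text{\rm(b)}\quad\alpha<\frac{\Lambda_\theta}{E_\star}.
\]
There are constants $Q,C,K_0$, depending only on $\alpha$ and $\theta$, with
$Q=1$ in case {\rm(b)}, such that the following holds. For every $K\ge K_0$ there
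are $c_1,\dots,c_K\in\{1,\dots,Q\}$ and a randomized algorithm which, with
probability tending to one as $N\to\infty$, finds binary synapses for which
\eqref{eq:net} classifies all $M$ patterns correctly. For large $N$ it uses at
most $CMNK$ operations.
\end{theorem}

Real arithmetic, evaluations of $\varphi$ and $\Phi$, and Gaussian samples count
as one operation each. The running time is thus that of a bounded number of
forward passes over the training set. We show in Section~\ref{sec:values} that
$\Lambda_0>1.114$ and $\Lambda_1>1.256$, so the theorem covers all loads up to
the following values.
\begin{center}
\begin{tabular}{lcc}
\hline
 & $\theta=0$ & $\theta=1$\\\hline
(a) fixed integer output weights & $0.803$ & $0.906$\\
(b) majority vote & $0.573$ & $0.646$\\\hline
\end{tabular}
\end{center}
Row (a) does not use the bounds on $E_\star$.

\section{The algorithm}\label{sec:alg}

The last $n=\lfloor K^{-6}N\rfloor$ inputs are set aside until
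Section~\ref{sec:last}. With $N'=N-n$, let $A$ be the $M\times N'$ matrix with
entries $\xi^\mu_i/\sqrt{N'}$, and let
$\beta=\lim M/N'=\alpha K/(1-K^{-6})$.

We fix an even block size $L$ and an integer $T\ge2$, neither of which will
depend on $K$. The units are divided into $B=\lfloor K/L\rfloor$ consecutive
blocks, and the units of a block share the same output weight. The fewer than $L$
remaining units get output weight $1$ and arbitrary synapses. We call $h^k=AW^k$
the vector of \emph{fields} of unit $k$, where for now $W^k$ has $N'$ entries.
The \emph{vote} of a block is $X=\sum_k\sign(h^k-\theta_k)$, summed over its
units.

\subsection{Training a block}

A block receives a vector $a\in\mathbb R^M$ which tells it how strongly to favour
each pattern. We always take $a^\mu$ to be $\sigma^\mu$ times a strictly positive
function of the signed votes $\sigma^\mu X^\mu$ of the earlier blocks. Set
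\[
q_t=\frac tT,\qquad s_t=\sin\frac{\pi q_t}2,\qquad
\kappa_t=\sqrt{\tfrac2\pi(s_t-s_{t-1})}.
\]
For each unit $k$ of the block, draw independent standard Gaussian vectors
$\omega^k_1,\dots,\omega^k_T\in\mathbb R^{N'}$. Start from $z_1^k=\omega_1^k$,
$m_0^k=0$, $u_0^k=0$ and $p_0^k=2\varphi(\theta)$, and write
$H_t^k=\sum_{r\le t}\sqrt{s_r-s_{r-1}}\,z_r^k$. For $t=1,\dots,T-1$ compute
\begin{align}
m_t^k&=2\Phi\Big(\frac{H_t^k}{\sqrt{1-s_t}}\Big)-1,\qquad
x_t^k=m_t^k-m_{t-1}^k,\label{eq:m}\\
g_t^k&=Ax_t^k-\beta^{-1/2}\kappa_tu^k_{t-1},\label{eq:g}\\
p_t^k&=\frac2{\sqrt{1-q_t}}\,
\varphi\Big(\frac{g_1^k+\dots+g_t^k-\theta_k}{\sqrt{1-q_t}}\Big),\qquad
\psi_t^k=\frac{p_t^k-p_{t-1}^k}{\sqrt{R(q_t)-R(q_{t-1})}},\qquad
u_t^k=a\,\psi_t^k,\label{eq:p}\\
z_{t+1}^k&=\beta^{-1/2}A^{\mathsf T}u_t^k-\beta^{1/2}e_t^kx_t^k
+\sqrt{1-\E a^2}\;\omega^k_{t+1}.\label{eq:z}
\end{align}
Functions and products of vectors act coordinatewise, and
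$e_t^k=T\,\E[a]\,\E[\psi_t^kg_t^k]$. Expectations refer to the limiting law of
one coordinate, described in Lemma~\ref{lem:se}; they are constants which do not
depend on $N$ or on the data. The growth of $s_t$ polarizes the magnetizations
$m_t^k$, much as reinforcement does in \cite{BZ,BB}.

The synapses are then set by a competition within the block:
\begin{equation}\label{eq:W}
W_i^k=\begin{cases}
+1&\text{if $H^k_{T,i}$ is among the $L/2$ largest of the $L$ values $H^l_{T,i}$},\\
-1&\text{otherwise,}
\end{cases}
\end{equation}
with ties broken by index. In particular $\sum_kW^k=0$. Including the computation
of $h^k$, each unit requires $2T-1$ products by $A$ or $A^{\mathsf T}$.

To describe the limit $N\to\infty$ we use the same letters for scalar random
variables. Let the $z_t^k$ be independent standard Gaussians, and define $m_t^k$,
$x_t^k$ and $W^k$ by \eqref{eq:m} and \eqref{eq:W}. Then $m_t^k$ is the
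martingale $\E[\sign H_T^k\mid z^k_1,\dots,z^k_t]$, and therefore
\begin{equation}\label{eq:mm}
\E(m_t^k)^2=\tfrac2\pi\arcsin s_t=q_t,\qquad
\E(x_t^k)^2=\tfrac1T,\qquad\E[x_t^kz_r^k]=\kappa_t\delta_{tr}.
\end{equation}
Exchangeability of the units and $\sum_kW^k=0$ give, for some numbers
$\tilde\kappa_t$ and $\gamma_t$,
\begin{equation}\label{eq:cov}
\E[W^kz_t^l]=\tilde\kappa_t\big(\delta_{kl}-\tfrac1L\big),\qquad
\E[W^kx_t^l]=\gamma_t\big(\delta_{kl}-\tfrac1L\big),\qquad
\E[W^kW^l]=-\tfrac1{L-1}\quad(k\ne l).
\end{equation}

Let $(g_t^k,G^k)$ be a centered Gaussian family with the same covariance as
$(x_t^k,W^k)$, and define $p_t^k$ and $\psi_t^k$ by \eqref{eq:p}. The $g_t^k$ are
independent, of variance $1/T$. Adjoin one more independent variable $g_T^k$ of
that variance. Then $p_t^k$ is twice the conditional density of
$g_1^k+\dots+g_T^k$ at $\theta_k$, given the first $t$ terms. Hence $p_t^k$ is a
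martingale. Its second moment is four times the density at $(\theta_k,\theta_k)$
of two standard Gaussians with correlation $q_t$, which equals $R(q_t)$. Thus
\begin{equation}\label{eq:psi}
\E[\psi_t^k\mid g_1^k,\dots,g^k_{t-1}]=0,\qquad\E(\psi_t^k)^2=1,\qquad
\E[\psi_t^kp_t^k]=\sqrt{R(q_t)-R(q_{t-1})}.
\end{equation}
Finally, define the bounded variables
$\Psi^k=\sum_{t=1}^{T-1}\tilde\kappa_{t+1}\psi_t^k$ and
$\bar\Psi=L^{-1}\sum_l\Psi^l$.

\begin{lemma}\label{lem:se}
Consider the law of $(\sigma,h^1,\dots,h^{BL})$ generated from an unbiased sign
$\sigma$, block after block, by
\begin{equation}\label{eq:h}
h^k=G^k+\beta^{-1/2}a\,(\Psi^k-\bar\Psi),
\end{equation}
with an independent copy of $(g,G)$ for each block. Suppose that $\E a^2\le1$ for
every block. Then, for fixed $K$ and $N\to\infty$, the empirical law over the
patterns of the labels and fields produced by the algorithm converges to this law
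in quadratic Wasserstein distance, in probability.
\end{lemma}

The proof is in the Appendix. By \eqref{eq:h}, the vote of a block, given
$\sigma$ and the earlier blocks, is distributed as
\[
X(\varepsilon)=\sum_k\sign\big(G^k-\theta_k+\varepsilon(\Psi^k-\bar\Psi)\big),
\qquad\varepsilon=\beta^{-1/2}a .
\]
Since $\beta$ is of order $K$, we need the response at small $\varepsilon$.

\begin{lemma}\label{lem:resp}
Given all the $g_t^l$, each $G^k$ has a conditional variance $\nu^2>0$. There are
constants $D$ and $V$ such that
$\E X(\varepsilon)=D\varepsilon+O(\varepsilon^2)$ and
$\E X(\varepsilon)^2\to V$ as $\varepsilon\to0$. For any
$\Lambda'<\Lambda_\theta$ one can choose $L$ and $T$ so that $D,V>0$ and
$D^2/(LV)>\Lambda'$.
\end{lemma}

\begin{proof}
The $x_t^l$ are continuous functions of $z$, whereas $W^k$ is not almost
everywhere equal to a continuous function. So $W^k$ is not in their span, which
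gives $\nu>0$. With $\hat G^k=\E[G^k\mid g]$ we can write
\[
\E X(\varepsilon)=\sum_k\E\Big[2\Phi\Big(
\frac{\hat G^k-\theta_k+\varepsilon(\Psi^k-\bar\Psi)}\nu\Big)-1\Big].
\]
This function has a bounded second derivative. It vanishes at $0$ because the
thresholds alternate, and its derivative there is
\begin{equation}\label{eq:D}
D=2\varphi(\theta)\sum_k\E[\Psi^k-\bar\Psi\mid G^k=\theta_k].
\end{equation}
Dominated convergence gives $\E X(\varepsilon)^2\to V=\E X(0)^2$.

Now let $L\to\infty$ at fixed $T$. The median of the $H_T^l$ tends to zero, so
$\Prob(W^k\ne\sign H_T^k)\to0$. Hence $\tilde\kappa_t\to\kappa_t$ and
$\gamma_t\to1/T$. By \eqref{eq:cov}, for $l\ne k$ the law of $g^l$ given
$G^k=\theta_k$ tends to its unconditional law. The term $\bar\Psi$ therefore
contributes $o(L)$ to \eqref{eq:D}. The law of $g^k$ given $G^k=\theta_k$ tends
to its law given $g_1^k+\dots+g_T^k=\theta_k$, under which the mean of $\psi^k_t$
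is $\E[\psi_t^kp_t^k]/(2\varphi(\theta))$. By \eqref{eq:psi},
\[
\frac DL\longrightarrow\sum_{t=1}^{T-1}\kappa_{t+1}\sqrt{R(q_t)-R(q_{t-1})}.
\]
This sum is the integral of a nonnegative step function which converges pointwise
on $(0,1)$, as $T\to\infty$, to the integrand in \eqref{eq:Lambda}. By Fatou's
lemma its lower limit is at least $I_\theta$.

As for $V$, each term of $X(0)$ has variance $4\Phi(\theta)\Phi(-\theta)$. By the
Hermite expansion, two distinct terms have covariance
$-4\varphi(\theta)^2/(L-1)+O(L^{-2})$. Thus $V/L\to v_\theta>0$. It suffices to
take first $T$ and then $L$ large.
\end{proof}

\subsection{Steering the margins}

Let $\cE_0=2\ln2$ in case (a) and $\cE_0=E_\star$ in case (b). Fix $\cE$ with
$\cE_0<\cE<\Lambda_\theta/\alpha$, and note that $\cE>1$. By
Lemma~\ref{lem:resp} we can fix $L$ and $T$ so that
\[
\cE_K:=\frac{D^2B}{\beta V}\ \xrightarrow[K\to\infty]{}\
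\cE_\infty:=\frac{D^2}{\alpha LV}>\cE .
\]
We write $a=\sigma b/\sqrt{\cE_K}$ with $b>0$, and let $S=\sigma X/\sqrt V$ be
the normalized signed vote. The condition of Lemma~\ref{lem:se} becomes the
budget
\begin{equation}\label{eq:budget}
\E b^2\le\cE_K\quad\text{for every block.}
\end{equation}
We have $\varepsilon=\sigma b\sqrt V/(D\sqrt B)$. So, conditionally on $\sigma$
and the earlier blocks, as $b/\sqrt B\to0$,
\begin{equation}\label{eq:S}
|S|\le C_0:=\frac L{\sqrt V},\qquad
\E[S\mid\text{past}]=\frac b{\sqrt B}+O\Big(\frac{b^2}B\Big),\qquad
\E[S^2\mid\text{past}]=1+o(1).
\end{equation}

The margin of a pattern is therefore a random walk whose drift we control. The
cheapest way to make it end on the positive side has total cost $2\ln2$, but
spends this cost unevenly in time. Unequal output weights act as a change of
clock which spreads it evenly over the blocks. This is the reason for the
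difference between (a) and (b). The next lemma, proved in the Appendix, makes it
precise.

\begin{lemma}\label{lem:sched}
There is $\delta\in(0,1]$, depending only on $\cE$ and on the case, with the
following property. For every $\eta>0$ there are an integer $J$, positive
integers $w_1,\dots,w_J$ (all equal to $1$ in case {\rm(b)}), and bounded,
continuous, positive functions $f_j=f_j(Z_1,\dots,Z_{j-1})$ of independent
standard Gaussians such that, with $\pi_j=w_j^{-2}/\sum_lw_l^{-2}$,
\begin{equation}\label{eq:sched}
\E f_j^2<J\pi_j\,\cE\quad(1\le j\le J),\qquad
\Big\|\Big(\delta-\sum_{j=1}^J\Big(\frac{Z_j}{\sqrt J}+\frac{f_j}J\Big)\Big)_+\Big\|_2<\eta .
\end{equation}
\end{lemma}

We use this schedule for most of the blocks. The others form a sequence of
shrinking stages which make the fraction of errors decay rapidly with $K$. From
now on $c$ and $C$ denote positive constants which depend only on $\alpha$ and
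$\theta$ and may change from line to line.

\begin{lemma}\label{lem:steer}
For all large $K$ there are output weights bounded independently of $K$ (equal to
$1$ in case {\rm(b)}), and controls satisfying \eqref{eq:budget} and
$b\le3B^{3/8}$, such that in the limiting law
\begin{equation}\label{eq:margin}
\Prob\Big(\sigma\sum_{k\le BL}c_k\sign(h^k-\theta_k)<c\sqrt K\Big)\le e^{-cK^{1/8}}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Parameters.} Put $\delta_0=\delta/3$ and $c_0=\delta_0^2/(64C_0^2)$. For
$\tau>0$ let $\tau_i=16^{-i}\tau$ and $\tau'=\sum_{i\ge0}\tau_i$. Choose $\tau$
so small that $\tau'\le1/2$, $\cE/(1-\tau')<\cE_\infty$, and
\begin{equation}\label{eq:tau}
4C_0^2\tau_i\,e^{-c_04^i/\tau}\le(\tau_{i+1}/8)^2\qquad\text{for all }i\ge0.
\end{equation}
This is possible because $e^{-x}\le2/x^2$ bounds the left side by
$8C_0^2\tau\tau_i^2/c_0^2$. Then apply Lemma~\ref{lem:sched} with $\eta=\tau/4$.
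Let $\bar w=(J/\sum_jw_j^{-2})^{1/2}\ge1$ and $w_*=\lceil\bar w\rceil$, and note
that $w_j\sqrt{\pi_j}=\bar w/\sqrt J$.

Let $J'$ be the number of indices $i\ge0$ with $\tau_i\ge B^{-1/4}$. The blocks
are used in two phases. The second phase has stages $i=0,\dots,J'-1$, made of
$\lceil\tau_iB\rceil$ blocks of output weight $w_*$. The first phase divides all
the other blocks into stages $j=1,\dots,J$, made of $B_j$ blocks of output weight
$w_j$, where $B_j/B\to P_j=(1-\tau')\pi_j$. The value of $b$ is computed at the
start of a stage and kept throughout it.

Let $Y$ be the running sum, over the blocks, of $wS/(w_*\sqrt B)$, where $w$ is
the output weight of the block. The controls below satisfy $b\le3B^{3/8}$ for
large $K$, so \eqref{eq:S} gives $\E[S\mid\text{past}]\ge b/(2\sqrt B)$. The
squares of the coefficients $w/(w_*\sqrt B)$ add up to at most $1+o(1)$. The
Azuma--Hoeffding inequality then gives, after any number of blocks,
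\begin{equation}\label{eq:tail}
\Prob(Y<-y)\le e^{-y^2/(4C_0^2)}\qquad(y\ge0).
\end{equation}

\emph{First phase.} In stage $j$ take
\[
b=\frac{\hat f_j}{\sqrt{JP_j}},\qquad
\hat f_j=f_j(\hat Z_1,\dots,\hat Z_{j-1}),\qquad
\hat Z_j=\frac1{\sqrt{B_j}}\sum_{\text{stage }j}S-\frac{\hat f_j}{\sqrt J}.
\]
Given the past, the votes in a stage are independent and identically
distributed. By \eqref{eq:S} and the Berry--Esseen theorem, the conditional law
of $\hat Z_j$ tends to the standard Gaussian as $K\to\infty$, uniformly in the
past. So $(\hat Z_j)_j$ converges in law to $(Z_j)_j$. It follows that
$\E b^2\to\E f_j^2/(JP_j)<\cE_\infty$, which proves \eqref{eq:budget} for large
$K$. The value $Y_0$ of $Y$ at the end of the phase converges in law to
\[
\lambda\sum_j\Big(\frac{Z_j}{\sqrt J}+\frac{f_j}J\Big),\qquad
\lambda=\frac{\bar w}{w_*}\sqrt{1-\tau'}\in\Big[\frac13,1\Big].
\]
By \eqref{eq:tail}, the variables $(\delta_0-Y_0)_+^2$ are uniformly integrable.
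Hence \eqref{eq:sched} gives $\|(\delta_0-Y_0)_+\|_2\le\tau/4$ for large $K$.

\emph{Second phase.} Let $Y_i$ be the value of $Y$ after $i$ stages of this
phase. Define the levels $\delta_i=\delta_0(1+2^{-i})/2$ and the deficits
$d_i=(\delta_i-Y_i)_+$. In stage $i$ take
\[
b=\frac12+\frac2{\tau_i}\min(d_i,B^{1/8}).
\]
We show by induction that $\|d_i\|_2\le\tau_i/4$. This gives $\|b\|_2\le1$, and
hence \eqref{eq:budget}. The case $i=0$ has just been proved.

The conditional mean of $Y_{i+1}-Y_i$ is at least $\min(d_i,B^{1/8})$. Let
$\zeta_i$ be this mean minus $Y_{i+1}-Y_i$. Hoeffding's inequality gives
$\Prob(\zeta_i>y)\le e^{-y^2/(4C_0^2\tau_i)}$, and we have
\begin{equation}\label{eq:rec}
d_{i+1}\le(\zeta_i-2^{-i-2}\delta_0)_++(d_i-B^{1/8})_+ .
\end{equation}
Integrating the tail bound, the second moment of the first term is at most the
left side of \eqref{eq:tau}. By \eqref{eq:tail}, the norm of the second term is
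at most $e^{-cB^{1/4}}$, which for large $K$ is below
$B^{-1/4}/128\le\tau_{i+1}/8$. This completes the induction.

Finally, \eqref{eq:rec} for the last stage gives
\[
\Prob(Y_{J'}<\delta_0/2)\le\Prob(d_{J'}>0)\le e^{-c_04^{J'-1}/\tau}+e^{-cB^{1/4}}.
\]
Here $4^{J'}>\sqrt\tau\,B^{1/8}$ by the definition of $J'$. The signed sum in
\eqref{eq:margin} equals $w_*\sqrt{BV}\,Y_{J'}$, and the lemma follows.
\end{proof}

\subsection{Removing the last errors}\label{sec:last}

At fixed $K$, a small positive fraction of the patterns may still be
misclassified. We correct them with the $n$ inputs which were set aside, using
the following lemma, proved in the Appendix.

\begin{lemma}\label{lem:repair}
There is an absolute constant $\epsilon_1>0$ with the following property. Let
$r_1,\dots,r_m\in\mathbb R$ and $\rho>0$ satisfy
\begin{equation}\label{eq:rep}
\frac m{\rho^4}\le\frac{\epsilon_1}n,\qquad
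\sum_{\mu=1}^m(\rho-r_\mu)_+^2\le\epsilon_1n^2,
\end{equation}
and let $\xi_i^\mu$, for $i\le n$ and $\mu\le m$, be independent unbiased signs.
In $O(mn)$ operations one can compute signs $W_1,\dots,W_n$ such that
$r_\mu+\sum_iW_i\xi_i^\mu>0$ for all $\mu$, with a probability which tends to one
as $n\to\infty$, uniformly in $m$, $r$ and $\rho$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Train the blocks with the controls of Lemma~\ref{lem:steer}. Call a unit
$k\le BL$ \emph{firm} on a pattern if $\sigma(h^k-\theta_k)>2/K$. Call the
pattern \emph{safe} if its firm units carry more than half of
$\sum_{k\le K}c_k$.

In the limiting law, the conditional density of $h^k$, given the past and the
variables $g$ of its block, is at most $1/\nu$. So, given the past, a block
contains a unit with $|h^k-\theta_k|\le2/K$ with probability at most $C/K$. The
probability that $j=\lceil K^{1/4}\rceil$ or more blocks do so is at most
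$\binom Bj(C/K)^j\le C^j/j!$. Outside this event, counting all such units and the
leftover units as wrong lowers the signed sum in \eqref{eq:margin} by only
$O(K^{1/4})$. Therefore, for large $K$,
\[
\Prob(\text{unsafe})\le e^{-cK^{1/8}},\qquad
\E\big[(1+(h^k)^2)\mathbf 1_{\text{unsafe}}\big]\le e^{-cK^{1/8}}.
\]
The second bound follows from the first by the Cauchy--Schwarz inequality, since
\eqref{eq:h} and $b\le3B^{3/8}$ give $\E(h^k)^4\le C$. The fields have no atoms,
so by Lemma~\ref{lem:se} the corresponding averages over the patterns converge to
these expectations.

For each unit $k\le BL$, consider the patterns which are unsafe or on which $k$
is firm. To these patterns we apply Lemma~\ref{lem:repair}, with
\[
r_\mu=\sigma^\mu\big(\sqrt{N'}\,h^{k}_\mu-\sqrt N\,\theta_k\big),\qquad
\rho=\sqrt N/K,
\]
and with the signs $\sigma^\mu\xi_i^\mu$, $i>N'$. These signs are independent of
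everything used so far.

The first condition in \eqref{eq:rep} holds for large $K$, because
$Mn/\rho^4\le\alpha/K$. For the second, note that
$\sqrt N-\sqrt{N'}\le K^{-6}\sqrt N$, so that for large $K$ we have
$r_\mu\ge\rho$ whenever $k$ is firm. Only unsafe patterns contribute, and with
probability tending to one
\[
\sum_\mu(\rho-r_\mu)_+^2\le CN\sum_{\mu\text{ unsafe}}\big(1+(h^k_\mu)^2\big)
\le CKe^{-cK^{1/8}}N^2 .
\]
For large $K$ this is below $\epsilon_1n^2\sim\epsilon_1K^{-12}N^2$.

By a union bound, all $BL$ applications of the lemma succeed with probability
tending to one. On a safe pattern every firm unit then outputs $\sigma^\mu$, and
on an unsafe pattern all $BL$ units do. In both cases the correct units carry
more than half of the output weight, so the network is correct.

Each unit costs $O(TMN)$ operations in its block and $O(Mn)$ in the last step.
The controls are functions of finitely many possible votes and can be tabulated
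in advance. All coordinatewise work is thus $O(M+N)$ at fixed $K$. Since $T$ does
not depend on $K$, the total is at most $CMNK$ for large $N$.
\end{proof}

\section{Values of the load}\label{sec:values}

We bound $\Lambda_0$ and $\Lambda_1$ analytically. By the product formula for the
cosine, $\ln[\cos(\pi q/2)/(1-q^2)]$ is a concave function of $q^2$. Its values
at the endpoints are $0$ and $\ln(\pi/4)$, so
\begin{equation}\label{eq:cos}
\cos(\pi q/2)\ge(1-q^2)(\pi/4)^{q^2}\qquad(0\le q\le1).
\end{equation}

For $\theta=0$ we have $R'(q)=\frac2\pi q(1-q^2)^{-3/2}$. The weight
$q^{1/2}(1-q^2)^{-1/4}$ has total mass $\Gamma(3/4)^2/\sqrt\pi$, and the mean of
$q^2$ under it is $1/2$. By \eqref{eq:cos} and Jensen's inequality,
\[
I_0^2\ge\frac{\Gamma(3/4)^4}{\pi^{3/2}}>0.4049,\qquad
v_0=1-\frac2\pi<0.3634,\qquad\Lambda_0>1.114 .
\]

For $\theta=1$ we have $R'(q)=R(q)\,(1+q^2)/[(1+q)(1-q^2)]$. Writing
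$\chi(q)=q/(1+q)-\ln(1+q)$, we obtain from \eqref{eq:cos}
\[
R'(q)\cos\frac{\pi q}2\ge\frac{2}{\pi\sqrt{1-q^2}}
\exp\Big(-1+\chi(q)+\ln(1+q^2)+q^2\ln\frac\pi4\Big).
\]
Let $\langle\cdot\rangle$ be the average with weight $(1-q^2)^{-1/4}$. This
weight has mass $\mathcal Z=\sqrt\pi\,\Gamma(3/4)/(2\Gamma(5/4))=1.1981\ldots$,
and
\[
\langle q\rangle=\frac2{3\mathcal Z},\qquad
\langle q^2\rangle=\frac25,\qquad\langle q^4\rangle=\frac4{15}.
\]
Suppose that $F(0)=0$ and $F'''\ge0$ on $[0,1]$. Then $F$ lies above the
quadratic which agrees with it at $0$ and is tangent to it at a point $x_0$. For
a variable $x\in[0,1]$, the choice $x_0=\langle x^2\rangle/\langle x\rangle$
gives $\langle F(x)\rangle\ge\langle x\rangle F(x_0)/x_0$. We apply this to
$\chi$, for which $\chi'''=(4-2q)/(1+q)^4$, and to $\ln(1+x)$ with $x=q^2$:
\[
\langle\chi(q)\rangle\ge\frac{10}{9\mathcal Z^2}\,
\chi\Big(\frac{3\mathcal Z}5\Big)>-0.0956,\qquad
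\langle\ln(1+q^2)\rangle\ge\frac35\ln\frac53>0.3064 .
\]
Also $\frac25\ln\frac\pi4>-0.0967$. Jensen's inequality now yields
\[
I_1^2\ge\frac2\pi\mathcal Z^2e^{-0.886}>0.3767,\qquad
v_1<0.2998,\qquad\Lambda_1>1.256 .
\]
Dividing the two bounds by $2\ln2<1.3863$ and by $1.944$ gives the table of
Section~\ref{sec:model}.

As a check on the normalization, note that $v_\theta=\int_0^1(1-q)R'(q)\,dq$. The
Cauchy--Schwarz inequality then gives
$\Lambda_\theta\le\int_0^1\cos(\pi q/2)(1-q)^{-1}dq=1.370\ldots<2\ln2$ for every
$\theta$, in agreement with the counting bound $\alpha\le1$.

\section{Conclusions}

A wide two-layer network with binary synapses can be trained to zero error, at
the cost of a bounded number of forward passes, at more than nine tenths of the
counting bound. Compared with reinforced Max-Sum \cite{BB}, the logarithm in the
cost of an update disappears, the number of updates no longer grows with $N$, and
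success is proved. The permutation symmetry of the hidden units causes no
difficulty, because they are trained in order and from independent seeds.

The result is asymptotic. The width $K_0$ required by the proof is very large,
and we have not estimated $Q$. Nothing is claimed for small $K$, and in
particular the conjecture of \cite{ZS} on the perceptron is unaffected. For the
committee machine without thresholds, the proven load $0.573$ is above the value
observed with Max-Sum at $K=3$, but slightly below the one observed in \cite{RE}
at $K=5$. The loads above $0.8$ use unequal output weights. We do not expect any
of the constants to be optimal, since the martingale \eqref{eq:m} was chosen for
its closed form.

\appendix
\section*{Appendix}

\subsection*{Details of the large $N$ limit (Lemma~\ref{lem:se})}

\emph{The state evolution theorem.} Consider a fixed finite sequence of steps of
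the two types
\begin{align*}
x&=F(y_1,y_2,\dots;\omega),& g&=Ax-\beta^{-1/2}\sum_r\lambda_ru_r,\\
u&=U(g_1,g_2,\dots;\sigma),& y&=\beta^{-1/2}A^{\mathsf T}u-\beta^{1/2}\sum_re_rx_r .
\end{align*}
The functions act coordinatewise. Their arguments, and the sums, run over the
earlier steps of the other type. The side information ($\omega$ and $\sigma$)
consists of independent Gaussians and signs, independent of $A$.

In the associated scalar model, $(g_r)$ and $(y_r)$ are centered Gaussian
families, independent of the side information, with
$\E[g_rg_s]=\E[x_rx_s]$ and $\E[y_ry_s]=\E[u_ru_s]$. The coefficients are
$\lambda_r=\E[\partial F/\partial y_r]$ and $e_r=\E[\partial U/\partial g_r]$.
Suppose that the functions are Lipschitz and both covariance matrices are
nonsingular. Then the empirical laws of $(g,\sigma)$ and $(y,\omega)$ converge to
the scalar model in quadratic Wasserstein distance.

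This is the state evolution theorem of \cite{WZF} for rectangular matrices with
independent entries. It applies to our $A$, whose operator norm is bounded except
with exponentially small probability. In that reference the two types of steps
alternate. We can arrange this by inserting steps which act on fresh Gaussian
side information and whose outputs are never used.

\emph{Discontinuous functions.} By Gaussian integration by parts, the $\lambda_r$
are the coefficients of the linear regression of $x$ on the earlier $y_r$, and
the $e_r$ are those of $u$ on the earlier $g_r$. With this as their definition,
the theorem extends to bounded functions which are continuous almost everywhere,
provided that the covariances are nonsingular.

To see this, mollify all the functions at scale $\eta$. By induction on the steps
and dominated convergence, the covariances and coefficients of the mollified
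scalar model tend to the original ones as $\eta\to0$. In particular the theorem
applies to it for small $\eta$. We claim that the mean square difference between
each iterate and its mollified version tends to zero in probability, as
$N\to\infty$ and then $\eta\to0$.

Suppose that this holds before a given step. Then the arguments of $F$ (or $U$)
have the stated limiting law. Under that law, the probability that $F$ oscillates
by more than a given amount on a ball around its argument tends to zero with the
radius of the ball. Since $F$ is bounded, the claim follows for $x$ (or $u$). It
then follows for $g$ (or $y$), because $\|A\|$ is bounded and the coefficients
converge. This proves the claim and the extension.

\emph{Application.} We order the steps of the algorithm by block, then by $t$,
then by $k$. In \eqref{eq:z} we write
$z_{t+1}^k=y_{t+1}^k+\sqrt{1-\E a^2}\,\omega_{t+1}^k$. At the end of a block we
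add the steps $x=W^k$ for all of its units but one, and call their outputs $G^k$.
The last unit is recovered from $\sum_kW^k=0$.

We check by induction that, in the scalar model, the $y$'s are independent and
the $z$'s are independent standard Gaussians. As long as this holds,
$\E[y_t^k\mid z]=z_t^k\,\E(y_t^k)^2$. So the regression coefficient on $y_t^k$ of
any function $x$ of the $z$'s is $\E[xz_t^k]$. There are three kinds of steps.
\begin{itemize}
\item The variable $x_t^k$ has mean zero when averaged over $z_t^k$, on which no
earlier $x$ or $W$ depends. Hence $g_t^k$ is independent of all earlier $g$'s and
$G$'s. By \eqref{eq:mm} its variance is $1/T$, and its correction term is the one
in \eqref{eq:g}.
\item The variable $u_t^k=a\psi_t^k$ has mean zero when averaged over $g_t^k$, on
which no earlier $u$ depends. Also, $a$ is independent of the $g$'s of the
current block. Hence $y_{t+1}^k$ is independent of the earlier $y$'s and has
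variance $\E a^2>0$, so $z^k_{t+1}$ is a new standard Gaussian. The only
regression coefficient of $u_t^k$ which can be nonzero is that on $g_t^k$, and it
equals $e_t^k$.
\item The $W^k$ are centered functions of the $z$'s of their own block, so the
$G^k$ are independent of the earlier blocks. By \eqref{eq:cov} the correction
term is
\[
\beta^{-1/2}\sum_l\sum_{t=1}^{T-1}\tilde\kappa_{t+1}
\big(\delta_{kl}-\tfrac1L\big)u_t^l=\beta^{-1/2}a\,(\Psi^k-\bar\Psi),
\]
which gives \eqref{eq:h}.
\end{itemize}

It remains to check the hypotheses. The covariance of the $y$'s is diagonal and
positive. For that of the $g$'s and $G$'s, suppose that a linear combination of
the $x_t^k$ and of $L-1$ of the $W^k$ in a block vanishes. Its $W$ part takes
finitely many values and equals a continuous function almost everywhere, so it is
constant. By \eqref{eq:cov} its coefficients are zero. The other coefficients
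then vanish because the $x_t^k$ are orthogonal.

All the functions used are bounded. The $W^k$ are continuous away from ties. By
induction on the blocks, $a$ is an almost everywhere continuous function of the
earlier Gaussian iterates for each value of $\sigma$. Indeed, nonsingularity
implies that the earlier fields \eqref{eq:h} have no atoms at the thresholds. The
extended theorem therefore applies. Each field is a linear function of the
Gaussian iterates plus a bounded, almost everywhere continuous one, so the
convergence passes to the fields.\qed

\subsection*{Details of the schedule (Lemma~\ref{lem:sched})}

We first find $\delta\in(0,1]$ and a progressively measurable $f\ge0$ such that
$\mathsf B_1+\int_0^1f_s\,ds\ge\delta$ almost surely, with
\[
\int_0^1\E f_s^2\,ds<\cE\quad\text{in case (a)},\qquad
\operatorname*{ess\,sup}_s\E f_s^2<\cE\quad\text{in case (b)}.
\]
In case (b), take a control in \eqref{eq:Estar} whose value is below $\cE$,
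replace it by its positive part, and add a small constant $\delta$.

In case (a), condition a Brownian motion $\mathsf X$ on $\mathsf X_1\ge\delta$.
The conditioned process solves
\[
d\mathsf X_s=d\mathsf B_s+f_s\,ds,\qquad
f_s=\partial_x\ln\Phi\Big(\frac{x-\delta}{\sqrt{1-s}}\Big)\Big|_{x=\mathsf X_s}>0,
\]
for a Brownian motion $\mathsf B$. The drift is Lipschitz in $x$, uniformly for
$s$ bounded away from $1$, so $f$ is adapted to $\mathsf B$. F\"ollmer's identity
\cite{Follmer,Lehec} states that $\int_0^1\E f_s^2\,ds$ is twice the relative
entropy of the law of $\mathsf X$ with respect to Wiener measure. Here this is
$-2\ln\Phi(-\delta)$, which tends to $2\ln2<\cE$ as $\delta\to0$.

Next we discretize, as is done for case (b) in \cite{JL}. For $J$ a power of two,
let $Z_j=\sqrt J(\mathsf B_{j/J}-\mathsf B_{(j-1)/J})$ and
\[
f_j=\E\Big[J\int_{(j-1)/J}^{j/J}f_s\,ds\ \Big|\ Z_1,\dots,Z_{j-1}\Big]\ge0 .
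\]
The step process with these values is an orthogonal projection of $f$ in
$L^2(ds\otimes d\Prob)$. The subspaces onto which we project increase with $J$,
and their union is dense among the square integrable progressive processes. Hence
$J^{-1}\sum_jf_j\to\int_0^1f_s\,ds$ in $L^2$, and the second inequality in
\eqref{eq:sched} holds for large $J$.

By Jensen's inequality, $J^{-1}\sum_j\E f_j^2<\cE$ in case (a), and
$\max_j\E f_j^2<\cE$ in case (b). All these strict inequalities persist when the
$f_j$ are replaced by close enough $L^2$ approximations which are bounded,
continuous and positive. In case (b) we are done, with $w_j=1$.

In case (a), the numbers $\E f_j^2/(J\cE)$ add up to less than one. So the
probability vectors $\pi$ with $\pi_j>\E f_j^2/(J\cE)$ for all $j$ form a
nonempty open subset of the simplex. The vectors proportional to $(w_j^{-2})_j$,
with positive integers $w_j$, are dense in the simplex, and one of them lies in
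this subset.\qed

\subsection*{Details of the final correction (Lemma~\ref{lem:repair})}

Let $\epsilon_2=10^{-4}$ and $\epsilon_1=e^{-50}\epsilon_2/2$. Put
$\ell_\mu=(\rho-r_\mu)_+/n$, so that $\|\ell\|_2\le\sqrt{\epsilon_1}$. Start from
$d_\mu=\max(r_\mu,\rho)$, and for $i=1,\dots,n$ set
\[
W_i=\sign\Big(\sum_\mu\xi_i^\mu d_\mu^{-5}\Big),\qquad
d_\mu\leftarrow d_\mu+W_i\xi_i^\mu-\ell_\mu .
\]
At the end $d_\mu=r_\mu+\sum_iW_i\xi_i^\mu$.

Let $F_i$ be the value of $\sum_\mu d_\mu^{-4}$ after step $i$. By \eqref{eq:rep},
$F_0\le\epsilon_1/n$. We stop and declare failure as soon as
$F_i>\epsilon_2/n$. Until then $|d_\mu|\ge(n/\epsilon_2)^{1/4}$, and each step
changes $d_\mu$ by at most $2$, so all the $d_\mu$ stay positive. It is enough to
bound the probability of failure.

Before step $i$, put $\Gamma_i=(\sum_\mu d_\mu^{-10})^{1/2}$ and
$\zeta_i=\Gamma_i^{-1}\sum_\mu\xi_i^\mu d_\mu^{-5}$. For large $n$, Taylor's
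formula and the Cauchy--Schwarz inequality give
\[
F_i-F_{i-1}\le-4\Gamma_i|\zeta_i|+4\Gamma_i\|\ell\|_2+50\sum_\mu d_\mu^{-6}.
\]
In the last sum, the terms with $d_\mu>\sqrt n$ contribute at most $F_{i-1}/n$.
The others satisfy $d_\mu^{-2}\le nd_\mu^{-4}$, so they contribute at most
$\Gamma_i\sqrt{nF_{i-1}}\le\Gamma_i\sqrt{\epsilon_2}$. Since
$4\sqrt{\epsilon_1}+50\sqrt{\epsilon_2}\le1$, we obtain
\begin{equation}\label{eq:F}
F_i\le\Big(1+\frac{50}n\Big)F_{i-1}+\Gamma_i\Delta_i,\qquad
\Delta_i=1-4|\zeta_i|\le1 .
\end{equation}

Given the past, $\zeta_i$ is a normalized sum of independent signs. Thus
$\E\zeta_i^2=1$ and $\E\zeta_i^4\le3$, and H\"older's inequality gives
$\E|\zeta_i|\ge1/2$. It follows that $\E\Delta_i\le-1$ and $\E\Delta_i^2\le17$.
Using $e^x\le1+x+x^2$ for $x\le1$, we get $\E e^{\lambda\Delta_i}\le1$ for
$0\le\lambda\le1/17$.

Moreover $\Gamma_i\le F_{i-1}^{5/4}\le\bar\Gamma:=(\epsilon_2/n)^{5/4}$. Let
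$\Sigma_i=\sum_{j\le i}(1+50/n)^{-j}\Gamma_j\Delta_j$. Then
$\exp(\Sigma_i/(17\bar\Gamma))$, stopped at failure, is a supermartingale which
starts from $1$. By \eqref{eq:F}, $e^{-50}F_i\le F_0+\Sigma_i$, so failure at
step $i$ implies $\Sigma_i>\epsilon_1/n$. The maximal inequality bounds the
probability of failure by
\[
\exp\Big(-\frac{\epsilon_1}{17n\bar\Gamma}\Big)
=\exp\Big(-\frac{\epsilon_1\,n^{1/4}}{17\,\epsilon_2^{5/4}}\Big),
\]
which tends to zero.\qed

\begin{thebibliography}{99}
\bibitem{KM} W. Krauth and M. M\'ezard, Storage capacity of memory networks with
binary couplings, J. Phys. France 50, 3057 (1989).
\bibitem{DS} J. Ding and N. Sun, Capacity lower bound for the Ising perceptron,
STOC (2019).
\bibitem{Huang} B. Huang, Capacity threshold for the Ising perceptron, FOCS
(2024).
\bibitem{Shmalo} Y. Shmalo, The storage capacity of the Ising perceptron:
verification of the outstanding numerical conditions, arXiv:2607.11010.
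\bibitem{BZ} A. Braunstein and R. Zecchina, Learning by message passing in
networks of discrete synapses, Phys. Rev. Lett. 96, 030201 (2006).
\bibitem{BB} C. Baldassi and A. Braunstein, A Max-Sum algorithm for training
discrete neural networks, arXiv:1505.05401.
\bibitem{KR} J. H. Kim and J. R. Roche, Covering cubes by random half cubes, with
applications to binary neural networks, J. Comput. Syst. Sci. 56, 223 (1998).
\bibitem{LSZ} S. Li, T. Schramm and K. Zhou, Discrepancy algorithms for the
binary perceptron, arXiv:2408.00796.
\bibitem{JL} S. Jo and T. Lee, The exact online threshold for the asymmetric
binary perceptron, arXiv:2609.02124.
\bibitem{ZS} D. Zhang and H. Sun, The regular algorithmic capacity of the binary
perceptron, arXiv:2612.20896.
\bibitem{HSS} B. Huang, M. Sellke and N. Sun, Algorithmic threshold for
high-dimensional projection pursuit I: general theory, arXiv:2608.29416.
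\bibitem{RE} C. Baldassi, C. Borgs, J. Chayes, A. Ingrosso, C. Lucibello,
L. Saglietti and R. Zecchina, Unreasonable effectiveness of learning neural
networks, Proc. Natl. Acad. Sci. USA 113, E7655 (2016).
\bibitem{Baum} E. B. Baum, On the capabilities of multilayer perceptrons,
J. Complexity 4, 193 (1988).
\bibitem{BELM} S. Bubeck, R. Eldan, Y. T. Lee and D. Mikulincer, Network size and
weights size for memorization with two-layers neural networks, arXiv:2006.02855.
\bibitem{Mon} A. Montanari, Optimization of the Sherrington--Kirkpatrick
Hamiltonian, FOCS (2019).
\bibitem{AMS} A. El Alaoui, A. Montanari and M. Sellke, Optimization of
mean-field spin glasses, Ann. Probab. 49, 2922 (2021).
\bibitem{AS} A. El Alaoui and M. Sellke, Algorithmic pure states for the negative
spherical perceptron, J. Stat. Phys. 189, 27 (2022).
\bibitem{BHS} E. Barkai, D. Hansel and H. Sompolinsky, Broken symmetries in
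multilayered perceptrons, Phys. Rev. A 45, 4146 (1992).
\bibitem{Engel} A. Engel, H. M. K\"ohler, F. Tschepke, H. Vollmayr and
A. Zippelius, Storage capacity and learning algorithms for two-layer neural
networks, Phys. Rev. A 45, 7590 (1992).
\bibitem{FJLN} Fiedler, Jackson, Lacker and Niles-Weed, preprint on the
mean-field limit of online stochastic vector balancing (2026), as described in
\cite{JL}.
\bibitem{BS} N. Bansal and J. Spencer, On-line balancing of random inputs, Random
Struct. Algorithms 57, 879 (2020).
\bibitem{WZF} T. Wang, X. Zhong and Z. Fan, Universality of approximate message
passing algorithms and tensor networks, Ann. Appl. Probab. 34 (2024),
arXiv:2206.13037.
\bibitem{Follmer} H. F\"ollmer, Time reversal on Wiener space, Lecture Notes in
Math. 1158, 119 (1986).
\bibitem{Lehec} J. Lehec, Representation formula for the entropy and functional
inequalities, Ann. Inst. H. Poincar\'e Probab. Statist. 49, 885 (2013).
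\end{thebibliography}

\end{document}
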